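\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand*{\diff}[1]{\mathop{}\!\mathrm{d}#1}

\title{Asymptotic Fair Division:\\ Two Chores per Agent Pay for the Rest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that $n$ agents share $m$ chores, with disutilities sampled independently from a density on $[0,1]$ that is bounded above and away from zero.
Manurangsi and Suksompong proved that if $m\ge 2n$, then with high probability an envy-free allocation exists and can be found in polynomial time.
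Their proof has three cases and builds on an earlier theorem for goods.
We give a short proof of the full theorem that has no cases and quotes only Hall's marriage theorem.
The main observation is that giving each chore to its cheapest agent is unlikely to create more than $O(\log n/n)$ envy, \emph{however many chores there are}, and two chores per agent suffice to offset this amount.
The same calculation yields a short proof of their theorem that a proportional allocation is likely to exist when $m=\omega(1)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A group that has to share out unpleasant tasks would like to do so in such a way that no member has grounds for complaint.
Two standard formalizations of this goal are \emph{envy-freeness}, under which nobody finds another person's tasks less burdensome than her own, and \emph{proportionality}, under which each of the $n$ agents bears at most a $1/n$ fraction of the total burden as she measures it.
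Neither can be guaranteed when the items are indivisible, which raises the question of how many items are needed before a random instance is likely to admit a fair allocation.

This question was first studied for goods.
\citet{DickersonGoKa14} showed that with $m=\Omega(n\log n)$ goods, handing each good to the agent who values it most is envy-free with high probability.
\citet{ManurangsiSu20,ManurangsiSu21} found that the answer depends on divisibility: $m\ge 2n$ is enough when $n$ divides $m$, while in general the right order of magnitude is $n\log n/\log\log n$.
For chores, \citet{ManurangsiSu25} proved that $m\ge 2n$ is enough with no divisibility condition.
The purpose of this paper is to give a simple proof of this last result.

\subsection{Our Contributions}

We work in the model of \citet{ManurangsiSu25}, recalled in Section~\ref{sec:prelim}: disutilities are additive and are sampled independently from a \emph{PDF-bounded} distribution $\cD$.
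The following is their main theorem, stated with the error bound that our proof provides.

\begin{theorem} \label{thm:ef}
Let $\cD$ be PDF-bounded.
There is a polynomial-time algorithm that, for every $m\ge 2n$, finds an envy-free allocation with probability $1-O(\log^{16}n/n)$.
The implied constant depends only on $\cD$.
\end{theorem}

The same authors showed that if $m=\omega(1)$, then with high probability a proportional allocation exists and can be computed efficiently.
As a by-product of our proof, we obtain this result in a stronger form: it suffices to give each chore to the agent with the lowest disutility for it.
We call the result the \emph{cost-minimizing allocation}.

\begin{theorem} \label{thm:prop}
Let $\cD$ be PDF-bounded.
There is a constant $\gamma\in(0,1)$ such that, for all sufficiently large $n$ and every $m\ge1$, the cost-minimizing allocation is proportional with probability at least $1-\frac32 m\gamma^{m-1}$.
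In particular, it is proportional with high probability if $m=\omega(1)$.
\end{theorem}

\subsection{Overview of Proofs}
\label{sec:overview}

The only earlier proof of the envy-freeness result \textbf{(Theorem~\ref{thm:ef})} known to us is the original one, which distinguishes three cases.
For large $m$, it applies Chernoff bounds to the cost-minimizing allocation.
For smaller $m=rn$, it invokes the theorem of \citet{ManurangsiSu20} for goods, whose proof in turn treats $r=2$ and $r\ge3$ separately.
For the remaining $m$, it starts from the divisible case, shows that most agents prefer their own bundle by some gap, and matches the leftover chores to these agents using the theorem of \citet{ErdosRe64}.

We use the same two steps for every $m\ge 2n$.
Let $\tau=\log^2 n/n$.
\begin{itemize}
\item \underline{Step I}:
Divide the first $2n$ chores into pairs so that \emph{every} agent prefers her own pair to each other pair by more than $\tau$.
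\item \underline{Step II}:
Give each of the other $m-2n$ chores to its cheapest agent.
This creates less than $\tau$ envy between any two agents, so the margin from Step~I absorbs it.
\end{itemize}

The simplification comes from Step~II.
The earlier analyses ask the cost-minimizing allocation to be envy-free on its own, which requires $m=\Omega(n\log n)$.
We ask only that its envy be small, and this is true for all $m$.
The reason is that a chore raises the envy of agent $i$ toward agent $i'$ only if it goes to $i$, in which case it typically costs her $O(1/n)$.
It is just as likely to go to $i'$, in which case it typically lowers her envy by a constant.
Consequently, for some $\lambda=\Theta(n)$, adding a chore never increases the expectation of $e^{\lambda\cdot\text{envy}}$, and Markov's inequality gives a bound in which $m$ does not appear.
This one estimate replaces the large-$m$ case, the divisible case for all $r\ge3$, and the matching of leftover chores.
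With a small change it also handles proportionality \textbf{(Theorem~\ref{thm:prop})}, whose original proof has three further cases.

Several of the ideas that we use are due to others.
Step~I is a streamlined form of the argument of \citet{ManurangsiSu20} for $r=2$.
They prune a threshold graph by an iterative rule, and observe that the pruned edges lie on $4$-cycles of a graph with three times the threshold.
They then show that these cycles are disjoint and that the matching survives, an instance of local resilience \citep{SudakovVu08}.
We simply delete all edges on these $4$-cycles, which gives every agent a margin, and we prove what is needed from scratch.
(For goods with $n\mid m$, \citet{KaleKuGa25} avoid pruning, but assume $m\ge5n$.)
Spending a gap on additional chores is the idea behind the third case of \citet{ManurangsiSu25}, and \citet{HalpernPsVe25} reserve items to offset the envy of welfare maximization in an online setting with goods.
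Finally, choosing an exponent for which each step has exponential moment at most one is the classical device behind Lundberg's inequality in ruin theory \citep[see][]{AsmussenAl10}.

\section{Preliminaries}
\label{sec:prelim}

The agents form the set $N=\{1,\dots,n\}$ and the chores the set $M=\{1,\dots,m\}$.
Agent $i$ has \emph{disutility} $d_i(j)$ for chore $j$, and $d_i(S)=\sum_{j\in S}d_i(j)$ for a set $S\subseteq M$.
An \emph{allocation} $A=(A_1,\dots,A_n)$ splits the chores into possibly empty bundles, with $A_i$ going to agent $i$.
It is \emph{envy-free} if $d_i(A_i)\le d_i(A_{i'})$ for all $i,i'\in N$, and \emph{proportional} if $d_i(A_i)\le d_i(M)/n$ for all $i\in N$.

The $nm$ disutilities are independent samples from a distribution $\cD$ on $[0,1]$.
Throughout, $\cD$ is \emph{PDF-bounded}: for some constants $\alpha,\beta>0$, it has a density that takes values in $[\alpha,\beta]$ on all of $[0,1]$.
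Ties have probability zero, so we ignore them.
An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.
We always assume that $n$ is sufficiently large; this requirement and all implied constants depend only on $\cD$, and never on $m$.
Logarithms are natural, and we fix
\[
\tau:=\frac{\log^2 n}{n}
\qquad\text{and}\qquad
\lambda:=\frac{\alpha n}{3},
\qquad\text{so that}\qquad
e^{-\lambda\tau}=n^{-(\alpha/3)\log n}=n^{-\omega(1)}.
\]

\subsection{Matchings}

We use Hall's theorem in the following form.

\begin{lemma}[\citet{Hall35}] \label{lem:hall}
If a bipartite graph with $n$ vertices on each side has no perfect matching, then there are nonempty vertex sets $S$ and $T$ on opposite sides such that $|S|+|T|=n+1$ and no edge joins $S$ to $T$.
\end{lemma}

Indeed, the usual form gives a set $S$ on one side with at most $|S|-1$ neighbors, and we take $T$ to consist of $n+1-|S|$ non-neighbors on the other side.

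\subsection{The Cheapest Agent}

Let $w(j)$ be the agent with the lowest disutility for chore $j$.
The \emph{cost-minimizing allocation} of a set $R\subseteq M$ is given by $B_i=\{j\in R\mid w(j)=i\}$.
The next lemma expresses the fact that a chore costs its cheapest agent about $1/n$.

\begin{lemma} \label{lem:min}
For all $i\in N$ and $j\in M$, we have $\E\big[e^{\lambda d_i(j)}\cdot\ind[w(j)=i]\big]\le\frac{3}{2n}$.
\end{lemma}

\begin{proof}
Let $Y=\min_{k\in N}d_k(j)$.
By symmetry among the agents, the expectation in question equals $\E[e^{\lambda Y}]/n$.
For $x\in[0,1]$ we have $\Pr[Y>x]\le(1-\alpha x)^n\le e^{-3\lambda x}$, and so
\[
\E[e^{\lambda Y}]
=1+\int_0^1\lambda e^{\lambda x}\Pr[Y>x]\diff x
\le1+\int_0^\infty\lambda e^{-2\lambda x}\diff x=\frac32. \qedhere
\]
\end{proof}

\section{Envy-Freeness}
\label{sec:ef}

We prove Theorem~\ref{thm:ef} using Algorithm~\ref{alg:ef}, which needs no knowledge of $\cD$.
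It runs in polynomial time, since the $4$-cycles can be listed by checking $O(n^4)$ candidates and bipartite matching is solvable in polynomial time.

\begin{algorithm}[ht]
\caption{Two Matchings, Then the Cheapest Agent}
\label{alg:ef}
\begin{algorithmic}[1]
\State $M^1\gets\{1,\dots,n\}$, \ $M^2\gets\{n+1,\dots,2n\}$, \ $R\gets M\setminus(M^1\cup M^2)$
\State $G\gets$ the bipartite graph with edges $\{(i,j)\in N\times(M^1\cup M^2)\mid d_i(j)\le3\tau\}$
\State $H\gets$ the graph of those edges $(i,j)$ of $G$ that have $d_i(j)\le\tau$ and lie on no $4$-cycle of $G$
\State For $k=1,2$, find a perfect matching between $N$ and $M^k$ in $H$ (fail if there is none)
\State $P_i\gets$ the pair of chores matched to $i$, for each $i\in N$
\State $(B_1,\dots,B_n)\gets$ the cost-minimizing allocation of $R$
\State \Return $A=(P_1\cup B_1,\dots,P_n\cup B_n)$
\end{algorithmic}
\end{algorithm}

We first check that the algorithm is unlikely to fail.

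\begin{lemma} \label{lem:pairs}
With probability $1-O(\log^{16}n/n)$, both perfect matchings exist.
\end{lemma}

\begin{proof}
Suppose that two distinct $4$-cycles of $G$ share a vertex.
Their union is a connected graph on $v\le7$ vertices with more than one cycle, so it has at least $v+1$ edges.
For each $v$ there are $O(n^v)$ possible such subgraphs, and the edges of $G$ appear independently, each with probability at most $3\beta\tau$.
Hence this happens with probability at most
\[
\sum_{v\le7}O(n^v)\cdot(3\beta\tau)^{v+1}=O\!\left(\frac{\log^{16}n}{n}\right).
\]

Now suppose that the $4$-cycles of $G$ are vertex-disjoint, but $H$ has no perfect matching between $N$ and $M^k$.
Take $S$ and $T$ from Lemma~\ref{lem:hall}, named so that $s:=|S|\le|T|$; then $|T|>n/2$.
Call an edge $(i,j)$ \emph{light} if $d_i(j)\le\tau$.
Every light edge between $S$ and $T$ is missing from $H$, so it lies on a $4$-cycle of $G$.
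As these cycles are disjoint,
\begin{equation} \label{eq:sparse}
\text{every vertex of $S$ has at most two light edges to $T$.}
\end{equation}

It remains to bound the unconditional probability that \eqref{eq:sparse} holds for some sets of these sizes.
Fix $S$ and $T$.
The $s$ vertices of $S$ satisfy the condition in \eqref{eq:sparse} independently, each with probability at most
\[
\binom{|T|}{2}(1-\alpha\tau)^{|T|-2}\le n^2e^{-\alpha\tau n/3}=n^2e^{-\lambda\tau},
\]
where we used $|T|-2\ge n/3$.
Given $s$, there are at most $4\binom ns\binom n{s-1}\le4n^{2s}$ ways to choose $k$, the side containing $S$, and the two sets.
The union bound therefore gives a probability of at most
\[
4\sum_{s\ge1}\big(n^4e^{-\lambda\tau}\big)^s=n^{-\omega(1)}. \qedhere
\]
\end{proof}

Next, we bound the envy created by the chores in $R$.
The bound does not depend on $|R|$.

\begin{lemma} \label{lem:envy}
For all distinct $i,i'\in N$ and all $x>0$, we have $\Pr[d_i(B_i)-d_i(B_{i'})\ge x]\le e^{-\lambda x}$.
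\end{lemma}

\begin{proof}
We have $d_i(B_i)-d_i(B_{i'})=\sum_{j\in R}Z_j$, where
\[
Z_j:=d_i(j)\cdot\big(\ind[w(j)=i]-\ind[w(j)=i']\big).
\]
Each $Z_j$ depends only on the disutilities for chore $j$, so these variables are independent.

If $w(j)=i'$, then $i'$ is in particular the cheapest agent for $j$ within $N\setminus\{i\}$.
The latter event has probability $1/(n-1)$ and is independent of $d_i(j)$.
Thus, for $n\ge12\beta/\alpha$,
\[
\E\big[e^{-\lambda d_i(j)}\cdot\ind[w(j)=i']\big]
\le\frac1{n-1}\int_0^1\beta e^{-\lambda y}\diff y
\le\frac{\beta}{(n-1)\lambda}\le\frac1{2n}.
\]
Splitting according to whether $w(j)$ is $i$, $i'$, or another agent, and using Lemma~\ref{lem:min} for the first term, we get
\[
\E[e^{\lambda Z_j}]\le\frac3{2n}+\frac1{2n}+\frac{n-2}n=1.
\]
By Markov's inequality, $\Pr\big[\sum_{j\in R}Z_j\ge x\big]\le e^{-\lambda x}\prod_{j\in R}\E[e^{\lambda Z_j}]\le e^{-\lambda x}$.
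\end{proof}

The theorem follows by combining the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
Apply Lemma~\ref{lem:pairs}, and apply Lemma~\ref{lem:envy} with $x=\tau$ to every ordered pair of agents.
Except with probability $O(\log^{16}n/n)+n^2e^{-\lambda\tau}=O(\log^{16}n/n)$, the algorithm returns an allocation $A$, and $d_i(B_i)<\tau+d_i(B_{i'})$ for all distinct $i,i'$.
Assume that this is so, and fix distinct $i,i'\in N$.

Both chores in $P_i$ are joined to $i$ in $H$, so $d_i(P_i)\le2\tau$.
Write $P_{i'}=\{j,j'\}$.
If $d_i(j)$ and $d_i(j')$ were both at most $3\tau$, then $i,j,i',j'$ would form a $4$-cycle of $G$ through the edge $(i',j)$ of $H$, contrary to the definition of $H$.
Hence $d_i(P_{i'})>3\tau$, and
\[
d_i(A_i)=d_i(P_i)+d_i(B_i)<3\tau+d_i(B_{i'})<d_i(P_{i'})+d_i(B_{i'})=d_i(A_{i'}). \qedhere
\]
\end{proof}

\section{Proportionality}
\label{sec:prop}

For Theorem~\ref{thm:prop}, we repeat the calculation of Lemma~\ref{lem:envy} with the proportional share in place of the other agent's bundle.

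\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Let $B$ be the cost-minimizing allocation of $M$.
Put $\rho:=\E_{X\sim\cD}[e^{-\alpha X/3}]<1$ and $\gamma:=(1+\rho)/2$.
Fix $i\in N$, and write $W:=d_i(B_i)-d_i(M)/n$ as the sum of the independent variables
\[
W_j:=d_i(j)\cdot\left(\ind[w(j)=i]-\frac1n\right),\qquad j\in M.
\]
Since $W_j\le d_i(j)$, Lemma~\ref{lem:min} gives $\E\big[e^{\lambda W_j}\cdot\ind[w(j)=i]\big]\le\frac3{2n}$.
When $w(j)\ne i$, we have $\lambda W_j=-\alpha d_i(j)/3$.
Hence $\E[e^{\lambda W_j}]\le\frac3{2n}+\rho\le\gamma$ for $n\ge3/(1-\rho)$.

If $W>0$, then $e^{\lambda W}>1$ and agent $i$ receives at least one chore.
Therefore,
\begin{align*}
\Pr[W>0]
&\le\sum_{j\in M}\E\big[e^{\lambda W}\cdot\ind[w(j)=i]\big]\\
&=\sum_{j\in M}\E\big[e^{\lambda W_j}\cdot\ind[w(j)=i]\big]\prod_{j'\ne j}\E[e^{\lambda W_{j'}}]
\le\frac{3m}{2n}\,\gamma^{m-1}.
\end{align*}
Summing over the $n$ agents gives the stated bound, and $m\gamma^{m-1}\to0$ as $m\to\infty$.
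\end{proof}

\section{Discussion}

We have derived both existence theorems of \citet{ManurangsiSu25} without splitting into ranges of $m$.
The proof also shows why divisibility matters for goods but not for chores.
An extra chore given to its cheapest agent typically increases envy by only $O(1/n)$, which a small margin can cover.
An extra good typically increases another agent's envy toward the recipient by a constant.
For proportionality, the exponential decay in Theorem~\ref{thm:prop} is the best possible when $m\le n/(2\beta)$, up to the constant in the exponent: in this range, \citet{ManurangsiSu25} showed that proportionality is unattainable with probability at least $e^{-2\beta m}$.

We have not revisited their non-existence results, nor do we settle their question of whether the constant $2$ in Theorem~\ref{thm:ef} can be lowered.
Lemma~\ref{lem:envy} may help with the latter.
If the first $m_0$ chores can be allocated, with high probability, so that every agent prefers her own bundle to each other bundle by at least $9\log n/(\alpha n)$, then the lemma immediately gives envy-freeness with high probability for all $m\ge m_0$.

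\end{document}
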